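\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{Existence of supercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[3]
\begin{document}

\begin{abstract}
In 2001, Montes-Rodr\'iguez and Salas gave a sufficient condition for an operator satisfying the Supercyclicity Criterion to have a supercyclic subspace. We show that their condition is not necessary, even on Hilbert space, and that the operators with a supercyclic subspace do not form a Borel set for the strong operator topology. On the other hand, the condition is necessary when the Supercyclicity Criterion holds along the full sequence on $\ell^p$ or $c_0$. It is also necessary for essentially normal operators and for compact perturbations of multiples of isometries, and for these we characterize the existence of a supercyclic subspace by means of the essential spectrum.
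\end{abstract}
\maketitle

\section{Introduction}
In what follows, $X$ is a separable infinite-dimensional complex Banach space and $T$ belongs to the algebra $L(X)$ of bounded operators on $X$. Subspaces are always closed, and a subspace of $M$ is \emph{cofinite} in $M$ if it has finite codimension in $M$. A vector $x$ is \emph{hypercyclic} for $T$ if $\{T^nx: n\ge 0\}$ is dense in $X$, and it is \emph{supercyclic} if its projective orbit $\{\lambda T^nx:\lambda\in\C,\ n\ge0\}$ is dense. If the scalars $|\lambda|\le 1$ suffice, then $x$ is \emph{diskcyclic}. The same adjectives apply to the operators that have such vectors.

A \emph{supercyclic subspace} is an infinite-dimensional subspace whose non-zero vectors are all supercyclic. Hypercyclic subspaces are defined likewise, and their existence is well understood. Gonz\'alez, Le\'on and Montes \cite{GLM} proved that, under the Hypercyclicity Criterion, three properties are equivalent: $T$ has a hypercyclic subspace; a subsequence of $(T^n)$ tends pointwise to zero on an infinite-dimensional subspace; the essential spectrum $\sigma_e(T)$ meets the closed unit disc. Barbosa \cite{Barbosa} recently extended the spectral characterization to all hypercyclic operators. This paper is about the corresponding problem for supercyclic subspaces.

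\subsection{A sufficient criterion for the existence of supercyclic subspaces}
By a \emph{scaled sequence} of $T$ we mean a sequence $A_k=\lambda_kT^{n_k}$, where $\lambda_k\in\C\setminus\{0\}$ and $1\le n_1<n_2<\cdots$. We use Salas' criterion in the following form; see \cite{BBP,MS}.

\begin{definition}
The operator $T$ satisfies the \emph{Supercyclicity Criterion} along a scaled sequence $(A_k)$ if there are dense sets $X_0,Y_0\subset X$ and maps $S_k:Y_0\to X$ such that
\[
A_kx\to0,\qquad S_ky\to 0,\qquad A_kS_ky\to y\qquad (x\in X_0,\ y\in Y_0).
\]
If one can take $n_k=k$, we say that the criterion holds \emph{along the full sequence}.
\end{definition}

\begin{theorem}[{\bf Criterion ${\bf M_0}$}, Montes and Salas \cite{MS}]\label{T:MS}
Assume that $T$ satisfies the Supercyclicity Criterion along a scaled sequence that tends pointwise to zero on an infinite-dimensional subspace $M_0$. Then $T$ has a supercyclic subspace.
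\end{theorem}

When these assumptions hold we say that $T$ \emph{satisfies Criterion $M_0$}. The subspace $M_0$ is seldom visible in advance, but it can be produced from bounds on a decreasing sequence of subspaces \cite{LM,Menet}. B\`es and Menet showed that one may even keep arbitrarily long blocks of indices in this process.

\begin{theorem}[B\`es and Menet {\cite[Section 2]{BesMenet}}]\label{T:BM}
Let $(A_k)$ be a sequence in $L(X)$ tending pointwise to zero on a dense set. Assume that $\sup_k\|A_k|_{M_k}\|<\infty$ for some infinite-dimensional subspaces $M_1\supset M_2\supset\cdots$. Then, given $\phi:\N\to\N$, there are integers $k_1<k_2<\cdots$ and an infinite-dimensional subspace on which $A_k\to0$ pointwise as $k\to\infty$ in $\bigcup_s[k_s,k_s+\phi(k_s)]$.
\end{theorem}

\subsection{Two questions about supercyclic subspaces}
Montes and Salas \cite{MS} deduced from Theorem~\ref{T:MS} that the Supercyclicity Criterion yields a supercyclic subspace when $0\in\sigma_e(T)$; see also \cite{GLM}. They characterized the weighted shifts with a supercyclic subspace, and found supercyclic shifts without one. We refer to \cite{MSsurvey} for a survey and to \cite{GLR} for a class of operators on the space of entire functions. To our knowledge, the supercyclic counterparts of both halves of the theorem of Gonz\'alez, Le\'on and Montes have remained open.

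\begin{question}\label{Q1}
Let $T$ satisfy the Supercyclicity Criterion and have a supercyclic subspace. Must $T$ satisfy Criterion $M_0$?
\end{question}

\begin{question}\label{Q2}
Among the operators satisfying the Supercyclicity Criterion, can those with a supercyclic subspace be recognized by a spectral condition, or by another condition of comparable simplicity?
\end{question}

\subsection{Main results and outline}
Section~\ref{S:tool} contains our tool for building subspaces. It rests on the idea behind Theorem~\ref{T:BM}: one fixes a long finite block of operators first, and then takes all later basis vectors in a subspace on which the whole block is bounded.

In Section~\ref{S:exist} we obtain two existence criteria that do not require the Supercyclicity Criterion, and we answer Question~\ref{Q1} positively for two classes. Put
\[
r=\min\{|\alpha|:\alpha\in\sigma_e(T)\}.
\]
We show that \emph{an essentially normal operator satisfying the Supercyclicity Criterion has a supercyclic subspace if and only if it satisfies Criterion $M_0$, if and only if $r=0$ or $T/r$ is diskcyclic}. The same is true of compact perturbations of multiples of isometries on any Banach space (Theorem~\ref{T:spectral} and Corollary~\ref{C:spectral}). We also show that \emph{on $\ell^p$ and $c_0$, Criterion $M_0$ is necessary as soon as the Supercyclicity Criterion holds along the full sequence} (Theorem~\ref{T:full}).

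Section~\ref{S:counter} settles Question~\ref{Q1} in the negative: \emph{some Hilbert space operator satisfies the Supercyclicity Criterion and has a supercyclic subspace, but fails Criterion $M_0$} (Theorem~\ref{T:counter}).

Section~\ref{S:Borel} concerns Question~\ref{Q2}. We do not give a characterization valid for all operators. We prove instead that no such characterization can be Borel for the strong operator topology, because \emph{the weights of the backward shifts on $\ell^2$ with a supercyclic subspace form a complete analytic set} (Theorem~\ref{T:Borel}).

\subsection{Standard facts}
We use the following facts, for which \cite{BayartMatheron} and \cite{LT} are general references. As usual, $\sigma_p$ denotes the point spectrum.
\begin{enumerate}
\item[(F1)] If the Supercyclicity Criterion holds along $(A_k)$, then it holds along each subsequence, and along $(\theta A_k)$ for each $\theta\ne0$. For non-empty open sets $U,V$ we have $A_k(U)\cap V\neq\emptyset$ for all large $k$, so $\{A_kx:k\ge1\}$ is dense for a residual set of $x$. Moreover $\sigma_p(T^*)=\emptyset$.
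\item[(F2)] The supercyclic vectors of a supercyclic operator form a residual set, and their projective orbits stay dense when finitely many $n$ are discarded. They are preserved by every operator with dense range that commutes with $T$. If $\sigma_p(T^*)=\emptyset$, then $f(T)$ has dense range for each entire $f\neq0$, since $f$ is a polynomial times a function without zeros on $\sigma(T)$.
\item[(F3)] For each finite-dimensional $F\subset X$ there is a cofinite $L\subset X$ such that
\[
\|u+v\|\ge\max\{\|u\|/2,\|v\|/3\}\qquad(u\in F,\ v\in L).
\]
Let $(u_s)$ be unit vectors such that, for each $s$, all the $u_i$ with $i>s$ lie in such a subspace $L$ for $F=\spn\{u_1,\dots,u_s\}$. Then $(u_s)$ is a basic sequence, and every $(z_s)$ with $\sum\|z_s-u_s\|<1/4$ is a basic sequence equivalent to it.
\item[(F4)] If $\sigma_p(T^*)=\emptyset$ and $\alpha\in\sigma_e(T)$, then $T-\alpha$ is not upper semi-Fredholm. Hence its restriction to some infinite-dimensional subspace is compact.
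\end{enumerate}

\section{Main tool for the construction of supercyclic subspaces}\label{S:tool}

\begin{definition}
For an infinite-dimensional subspace $M$ and $A\in L(X)$, let
\[
\|A|_M\|_e=\inf\{\|A|_E\|: E\text{ cofinite in }M\}.
\]
The \emph{profile} of $T$ on $M$ is the sequence $\omega_n(M)=\|T^n|_M\|_e$, $n\ge0$.
\end{definition}

The quantity $\|A|_M\|_e$ is a seminorm in $A$, it vanishes when $A|_M$ is compact, and $\|SA|_M\|_e\le\|S\|\,\|A|_M\|_e$. In particular, a subspace given by (F4) has profile $(|\alpha|^n)$.

\begin{theorem}\label{T:tool}
Let $\A\subset L(X)$, and let $D$ be a dense linear manifold such that $\A z=\{Az:A\in\A\}$ is dense for all $z\in D\setminus\{0\}$. Assume that
\[
\sup_{A\in\A}\|A|_M\|_e<\infty
\]
for some infinite-dimensional subspace $M$. Then there is an infinite-dimensional subspace $Z$ such that $\A z$ is dense for all $z\in Z\setminus\{0\}$.
\end{theorem}

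The proof follows the block construction of \cite{BesMenet}. The blocks are selected by compactness, as Barbosa \cite{Barbosa} does for the iterates of a hypercyclic operator.

\begin{proof}
Fix $C$ larger than the above supremum, and a dense sequence $(y_j)$ in $X$. Starting from $E_0=M$ and $\A_0=\emptyset$, we choose for $s=1,2,\dots$, in this order:
\begin{enumerate}
\item a unit vector $u_s\in E_{s-1}$;
\item $z_s\in D$ with $\|z_s-u_s\|\le2^{-s-3}$ and $\|A(z_s-u_s)\|\le2^{-s}$ for $A\in\A_{s-1}$;
\item a finite set $\A_s$ with $\A_{s-1}\subset\A_s\subset\A$ such that, whenever $j\le s$ and $z\in\spn\{z_1,\dots,z_s\}$ has norm in $[1/s,s]$, some $A\in\A_s$ satisfies $\|Az-y_j\|<1/s$;
\item a cofinite subspace $E_s$ of $E_{s-1}$, contained in the subspace that (F3) associates with $\spn\{u_1,\dots,u_s\}$, such that $\|A|_{E_s}\|\le C$ for $A\in\A_s$.
\end{enumerate}
Step (3) is possible because the vectors $z$ involved form a compact subset of $D\setminus\{0\}$. By (F3), $(u_s)$ and $(z_s)$ are equivalent basic sequences. Let $Z$ be the closed span of $(z_s)$, let $z=\sum a_iz_i\in Z$ be non-zero, and fix $j$. For large $s$, step (3) applies to $\sum_{i\le s}a_iz_i$ and gives $A\in\A_s$ with
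\[
\|Az-y_j\|\le\frac1s+C\Big\|\sum_{i>s}a_iu_i\Big\|+2^{-s}\sup_i|a_i|.
\]
The right-hand side tends to $0$ as $s\to\infty$.
\end{proof}

For cyclic vectors, Theorem~\ref{T:tool} already gives a complete characterization.

\begin{cor}\label{C:cyclic}
A cyclic operator $T$ has an infinite-dimensional subspace whose non-zero vectors are all cyclic if and only if $\sigma_p(T^*)=\emptyset$.
\end{cor}
\begin{proof}
The kernel of an eigenvector of $T^*$ is an invariant hyperplane, and it meets every subspace of dimension at least two non-trivially. Conversely, take $\alpha$ and $M$ as in (F4) and a cyclic vector $x$. Theorem~\ref{T:tool} applies to $D=\C[T]x$ and $\A=(T-\alpha)\C[T]$, since non-zero polynomials in $T$ have dense range.
\end{proof}

\section{Existence of supercyclic subspaces}\label{S:exist}

\subsection{Two criteria}
We think of $|\lambda|\,\omega_n(M)$ as the cost of using the operator $\lambda T^n$.

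\begin{definition}
The operator $T$ satisfies \emph{Condition} (R) on an infinite-dimensional subspace $M$ if, for each non-empty open set $U$ and each $\eps>0$, there are $n\ge1$ and $\lambda\in\C$ with
\[
\lambda T^n(U)\cap U\ne\emptyset\quad\text{and}\quad|\lambda|\,\omega_n(M)<\eps.
\]
\end{definition}

\begin{theorem}\label{T:R}
Let $T$ be supercyclic with $\sigma_p(T^*)=\emptyset$.
\begin{enumerate}
\item[(a)] If $T$ satisfies {\rm(R)} on $M$, then there is an infinite-dimensional subspace $Z$ such that $\{\lambda T^nz:|\lambda|\,\omega_n(M)\le1\}$ is dense for all $z\in Z\setminus\{0\}$. In particular, $T$ has a supercyclic subspace.
\item[(b)] If $T$ satisfies the Supercyclicity Criterion, then it satisfies Criterion $M_0$ if and only if it satisfies {\rm(R)} on some subspace.
\end{enumerate}
\end{theorem}

We first convert returns of open sets into returns of a single vector.

\begin{lemma}\label{L:Baire}
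Let $T$ be supercyclic, and let $\B_1\supset\B_2\supset\cdots$ be sets of operators of the form $\lambda T^n$, $n\ge1$. Assume that for each $j$ and each non-empty open set $U$, some $B\in\B_j$ satisfies $B(U)\cap U\neq\emptyset$. Then for each $x$ in a residual set of supercyclic vectors there is a scaled sequence $(B_j)$ with $B_j\in\B_j$ and $B_jx\to x$.
\end{lemma}
\begin{proof}
The sets $\{x:\|Bx-x\|<1/j\text{ for some }B\in\B_j\}$ are open and dense. A supercyclic vector $x$ in their intersection satisfies $B_jx\to x$ for some $B_j\in\B_j$. No exponent $n$ occurs infinitely often, for otherwise $x\in\C T^nx$ and the orbit of $x$ would span a finite-dimensional space. It remains to pass to a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:R}]
Assume (R) on $M$. By Lemma~\ref{L:Baire}, each $x$ in a residual set of supercyclic vectors has a scaled sequence $(B_j)$ with $B_jx\to x$ and $\|B_j|_M\|_e\to0$. Then $B_j\to I$ pointwise on the dense manifold $D=\C[T]x$.

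(a) Let $\A=\{\lambda T^n:|\lambda|\,\omega_n(M)\le1\}$ and $z\in D\setminus\{0\}$. For any $\lambda$ and $n$, we have $\lambda T^nB_j\in\A$ for large $j$, and $\lambda T^nB_jz\to\lambda T^nz$. As $z$ is supercyclic, $\A z$ is dense, and Theorem~\ref{T:tool} applies.

(b) Let the Supercyclicity Criterion hold along $(A_k)$. By (F1), we can choose $x$ as above and pass to a subsequence so that $A_kx\to0$. We may take $Y_0=\{y_i:i\ge1\}$ countable and, after small perturbations, assume that $S_ky_i\in D$. Let $C_k=A_kB_{j(k)}$, where $j(k)$ increases so fast that $\|C_k|_M\|_e<1$ and
\[
\|(C_k-A_k)z\|<1/k\quad\text{for } z\in\{x,S_ky_1,\dots,S_ky_k\}.
\]
The Supercyclicity Criterion holds along $(C_k)$ with $X_0=D$. Also $\|C_k|_{M_k}\|\le 1$ for some decreasing cofinite subspaces $M_k$ of $M$. By Theorem~\ref{T:BM}, a subsequence of $(C_k)$ satisfies the assumptions of Theorem~\ref{T:MS}.

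Conversely, let $(A_k)$ and $M_0$ be as in Theorem~\ref{T:MS}. Then $\sup_k\|A_k|_{M_0}\|<\infty$ by uniform boundedness, and (F1) for $(\theta A_k)$ with $\theta$ small gives (R) on $M_0$.
\end{proof}

If $T|_M$ is compact, all returns cost nothing. Together with (F4) and the first line of the proof of Corollary~\ref{C:cyclic}, this removes the Supercyclicity Criterion from the spectral condition of \cite{MS}.

\begin{cor}
A supercyclic operator $T$ with $0\in\sigma_e(T)$ has a supercyclic subspace if and only if $\sigma_p(T^*)=\emptyset$.
\end{cor}

In our second criterion the scaled sequence need not have any dense orbit. This is what makes the example of Section~\ref{S:counter} possible.

\begin{prop}\label{P:second}
Let $\sigma_p(T^*)=\emptyset$, and let $(A_k)$ be a scaled sequence that tends pointwise to zero on an infinite-dimensional subspace $M_0$. If $A_kx\to x$ for some supercyclic vector $x$, then $T$ has a supercyclic subspace.
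\end{prop}
\begin{proof}
Take $(u_i)$ in $M_0$ as in (F3), and let $z_i=u_i+\theta T^ix/i!$, where $\theta>0$ is so small that $(z_i)$ is a basic sequence equivalent to $(u_i)$. A non-zero vector $z=\sum a_iz_i$ of its closed span can be written as $z=u+f(T)x$, where $u\in M_0$ and $f(\zeta)=\theta\sum a_i\zeta^i/i!$ is a non-zero entire function. Thus $A_kz\to f(T)x$, which is supercyclic by (F2). The closure of the projective orbit of $z$ contains that of $f(T)x$, so $z$ is supercyclic.
\end{proof}

\subsection{A characterization through the essential spectrum}

\begin{theorem}\label{T:spectral}
Let $T$ satisfy the Supercyclicity Criterion, and let $r$ be the distance from $0$ to $\sigma_e(T)$. Assume that there is $c>0$ such that, for each $n\ge1$,
\begin{equation}\label{E:lower}
\|T^nx\|\ge c\,r^n\|x\|\quad\text{on some cofinite subspace of $X$.}
\end{equation}
Then the following are equivalent:
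\begin{enumerate}
\item $T$ has a supercyclic subspace;
\item $T$ satisfies Criterion $M_0$;
\item $r=0$, or $r>0$ and $T/r$ is diskcyclic.
\end{enumerate}
\end{theorem}

Two lemmas precede the proof. The first is a gliding hump estimate of the kind used in \cite{LM,Menet}.

\begin{lemma}\label{L:hump}
Let $y\in X$ and $x_0\ne0$. Suppose that integers $n_1<n_2<\cdots$ and vectors $x_j=x_{j-1}+h_j$ are chosen in the order $n_1,h_1,n_2,h_2,\dots$. Once $n_j$ is chosen, one can prescribe a cofinite subspace $H_j$ of $X$ so that the following holds. As long as each $h_j$ is taken in $H_j$, we have $\|x_j\|\ge\|x_0\|/2$. If moreover $x=\lim x_j$ exists, then for all $j\ge 1$, $n\le n_j$ and $\lambda\in\C$,
\begin{equation}\label{E:hump}
\|\lambda T^nx-y\|\ge\max\Big\{\frac12\|\lambda T^nx_{j-1}-y\|,\ \frac16|\lambda|\,\|T^nh_j\|\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_j$ be spanned by $y$ and the $T^nx_i$ with $0\le i<j$ and $0\le n\le n_j$. Let $L_j$ be given by (F3) for $F_j$, with $L_j\subset L_{j-1}$ if $j>1$, and put $H_j=\bigcap_{0\le n\le n_j}(T^n)^{-1}(L_j)$. The first claim holds because $x_0\in F_1$ and $x_j-x_0\in L_1$. For $n\le n_j$ we have $\lambda T^nx_{j-1}-y\in F_j$ and $T^n(x-x_{j-1})\in L_j$. This gives the first bound in \eqref{E:hump}, and also
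\[
\|\lambda T^nx-y\|\ge\tfrac13|\lambda|\,\|T^n(x-x_{j-1})\|.
\]
The second bound follows since $T^nh_j\in F_{j+1}$ and $T^n(x-x_j)\in L_{j+1}$.
\end{proof}

In the second lemma we cancel each visit of a projective orbit to a given ball by adding a hump. The size of the hump is inversely proportional to the cost of the visit.

\begin{lemma}\label{L:return}
Let $Z$ be a supercyclic subspace with $\omega_n=\omega_n(Z)>0$ for all $n$. Then for each non-empty open set $U$ there are $n,m\ge1$ and $\mu\in\C$ such that
\[
\mu T^m(U)\cap U\ne\emptyset\quad\text{and}\quad|\mu|\,\omega_{n+m}\le2\omega_n.
\]
\end{lemma}
\begin{proof}
After scaling $U$, we may assume that it contains a ball $B(y,3\eta)$ with $\|y\|=1$ and $\eta<1/2$. We use Lemma~\ref{L:hump} with $x_0\in Z\setminus\{0\}$ and $n_0=0$. Given the supercyclic vector $x_{j-1}\in Z$, let $n_j>n_{j-1}$ be the least integer for which
\[
\|\lambda_jT^{n_j}x_{j-1}-y\|<\eta\quad\text{for some }\lambda_j\in\C.
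\]
Fix such a $\lambda_j$ and let $\kappa_j=|\lambda_j|\,\omega_{n_j}>0$. By the definition of $\omega_{n_j}$, there is $h_j\in Z\cap H_j$ with
\[
\|h_j\|=\eta/\kappa_j\quad\text{and}\quad\eta/2\le\|\lambda_jT^{n_j}h_j\|\le2\eta.
\]

Suppose that $\kappa_{j+1}>2\kappa_j$ for all $j$. Then $x=\lim x_j$ exists in $Z\setminus\{0\}$, and we estimate $\|\lambda T^nx-y\|$ by \eqref{E:hump}. If $n_{j-1}<n<n_j$, it is at least $\eta/2$ by the minimality of $n_j$. If $n=n_j$ and $|\lambda|\le|\lambda_j|/2$, it is at least $1/8$, since $\|\lambda T^nx_{j-1}\|\le3/4$. If $n=n_j$ and $|\lambda|>|\lambda_j|/2$, it is at least $\eta/24$. So $x$ is not supercyclic, a contradiction.

Hence $\kappa_{j+1}\le2\kappa_j$ for some $j$. Both $\lambda_jT^{n_j}x_j$ and $\lambda_{j+1}T^{n_{j+1}}x_j$ lie in $U$, so we can take $n=n_j$, $m=n_{j+1}-n_j$ and $\mu=\lambda_{j+1}/\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spectral}]
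By (F4), there is a subspace $M$ with profile $(r^n)$. If $r=0$, then (R) holds on $M$ and all three assertions are true by Theorem~\ref{T:R}. So we may assume that $r=1$.

The implication $(2)\Rightarrow(1)$ is Theorem~\ref{T:MS}. For $(3)\Rightarrow(1)$, apply Theorem~\ref{T:tool} to $\A=\{\lambda T^n:|\lambda|\le1\}$ and $D=\C[T]x$, with $x$ diskcyclic. By Theorem~\ref{T:R}, it remains to deduce from (1) that (R) holds on $M$.

Let $Z$ be a supercyclic subspace. Preimages of cofinite subspaces are cofinite, so \eqref{E:lower} gives $\omega_{n+m}(Z)\ge c\,\omega_n(Z)$ for $n\ge0$ and $m\ge1$. As $\omega_0(Z)=1$, Lemma~\ref{L:return} applies and gives returns with $|\mu|\le2/c$. By Lemma~\ref{L:Baire}, each $z$ in a dense set $G$ satisfies
\[
\mu_jT^{m_j}z\to z\quad\text{for some }|\mu_j|\le2/c\text{ and }m_j\to\infty.
\]
Let the Supercyclicity Criterion hold along $A_k=\lambda_kT^{n_k}$. If $(\lambda_k)$ has a bounded subsequence, then (F1) for $(\theta A_k)$ with $\theta$ small gives (R) on $M$. Otherwise $|\lambda_k|\to\infty$. Given $U$ and $\eps$, we can then fix $k$ with $2/(c|\lambda_k|)<\eps$ and $z\in G\cap U$ with $A_kz\in U$. For large $j$, the operator $(\mu_j/\lambda_k)T^{m_j-n_k}$ maps $A_kz$ into $U$, and its cost is less than $\eps$.
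\end{proof}

\begin{cor}\label{C:spectral}
Let $T$ satisfy the Supercyclicity Criterion. The assertions of Theorem~\ref{T:spectral} are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $T=\alpha V+K$, where $\alpha\in\C$, $V$ is an isometry and $K$ is compact;
\item[(b)] $X$ is a Hilbert space and $T^*T-TT^*$ is compact.
\end{enumerate}
\end{cor}
\begin{proof}
We check \eqref{E:lower} when $r>0$, using that a compact operator has arbitrarily small norm on cofinite subspaces. In case (a), it suffices to note that $r\le|\alpha|$ and that $T^n-\alpha^nV^n$ is compact. In case (b), the image of $T^n$ in the Calkin algebra is normal, so its inverse has norm $r^{-n}$. Hence $S_nT^n-I$ is compact for some $S_n$ with $\|S_n\|\le2r^{-n}$, and we can take $c=1/4$.
\end{proof}

\subsection{The Supercyclicity Criterion along the full sequence}

\begin{theorem}\label{T:full}
Let $X=\ell^p$ $(1\le p<\infty)$ or $X=c_0$, and let $T$ satisfy the Supercyclicity Criterion along the full sequence. Then $T$ has a supercyclic subspace if and only if it satisfies Criterion $M_0$.
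\end{theorem}

This covers every operator on these spaces with dense range for which $\bigcup_n\ker T^n$ is dense. Indeed, for such an operator the criterion holds along $(\mu_nT^n)$ whenever $\mu_n$ grows fast enough. The geometry of $X$ enters only through the next lemma.

\begin{lemma}\label{L:stable}
Let $X$ be as in Theorem~\ref{T:full}. Each infinite-dimensional subspace $Z$ contains an infinite-dimensional subspace $M$ such that, for each $n$, the inequality $\|T^nh\|\ge\frac12\omega_n(M)\|h\|$ holds on a cofinite subspace of $M$.
\end{lemma}
\begin{proof}
Choose recursively unit vectors $u_i\in Z$ and integers $l_0<l_1<\cdots$ such that, for $0\le n\le i$, the coordinates of $T^nu_i$ up to $l_{i-1}$ vanish and its part beyond $l_i$ has norm less than $8^{-i}$. After passing to a subsequence, $\|T^nu_i\|$ has a limit $\tau_n$ for each $n$. The vectors $T^nu_i$, $i\ge n$, are disjointly supported up to summable errors. Therefore
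\[
\Big\|T^n\sum_{i\ge k}a_iu_i\Big\|=(\tau_n+o(1))\,\|(a_i)_{i\ge k}\|_X\qquad(k\to\infty),
\]
uniformly over finitely supported $(a_i)$. Since $\tau_0=1$, the closed span $M$ of $(u_i)$ has profile $(\tau_n)$ and the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:full}]
Only the necessity needs proof. Let the criterion hold along $(\mu_nT^n)$, with dense set $X_0$. Take $M$ as in Lemma~\ref{L:stable} inside a supercyclic subspace, and write $\omega_n=\omega_n(M)$. By Theorem~\ref{T:R}, it suffices to prove (R) on $M$. If it fails, there are $\eps>0$ and a ball $U=B(y,\delta)$, with $y\in X_0$ and $\delta<\|y\|$, such that
\[
n\ge1,\ \ \lambda T^n(U)\cap U\ne\emptyset\quad\Longrightarrow\quad|\lambda|\,\omega_n\ge\eps.
\]
Applying (F1) to $(\theta\mu_nT^n)$ for all $\theta>0$, we get $|\mu_n|\omega_n\to\infty$. Fix $n_0\ge1$ such that $|\mu_n|\omega_n\ge\eps$ and $\|\mu_nT^ny\|<\delta/2$ for $n\ge n_0$. We claim that
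\begin{equation}\label{E:gain}
n\ge n_0,\ \ \|\lambda T^nb-y\|<\delta/2\quad\Longrightarrow\quad|\lambda|\,\omega_n\|b\|\ge\eps\delta/2.
\end{equation}
Put $s=\delta/(2\|b\|)$; we must show that $|\lambda/s|\,\omega_n\ge\eps$. This is clear if $|\lambda/s|\ge|\mu_n|$. Otherwise $(\lambda/s)T^n$ maps $y+sb\in U$ into $U$, and the claim follows again.

We now use Lemma~\ref{L:hump} with $x_0\in M\setminus\{0\}$. Given $x_{j-1}$, pick $x'_{j-1}\in X_0$ within distance $2^{-j-1}$ of it, and then $n_j>n_{j-1}$ such that
\[
\|\mu_nT^nx'_{j-1}\|<\delta/4\quad\text{and}\quad|\mu_n|\omega_n\ge2^{j+1}\qquad(n\ge n_j).
\]
Choose $h_j\in M\cap H_j$ with $\|h_j\|=2^{-j}$ and $\|T^nh_j\|\ge2^{-j-1}\omega_n$ for all $n\le n_j$. The vector $x=\lim x_j\in M\setminus\{0\}$ is supercyclic. So, given $0<\eta<\min\{1/12,\delta/4,\eps\delta/120\}$, there are $j\ge2$, $n\in(n_{j-1},n_j]$ and $\lambda$ with $\|\lambda T^nx-y\|<\eta$.

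By \eqref{E:hump} we have $|\lambda|\,\omega_n\le12\eta\,2^j$, and hence $|\lambda|\le|\mu_n|$. Thus $b=x-x'_{j-2}$ satisfies $\|\lambda T^nb-y\|<\delta/2$. Since $\|b\|\le5\cdot2^{-j}$, \eqref{E:gain} gives $\eps\delta/2\le60\eta$, a contradiction.
\end{proof}

\begin{problem}
Does Theorem~\ref{T:full} hold on every separable Banach space?
\end{problem}

\section{A supercyclic subspace without Criterion $M_0$}\label{S:counter}

\begin{theorem}\label{T:counter}
There is an operator $T$ on a separable Hilbert space such that:
\begin{enumerate}
\item $T$ satisfies the Supercyclicity Criterion;
\item $T$ has a supercyclic subspace;
\item if a set $\A$ of operators of the form $\lambda T^n$ is pointwise bounded on an infinite-dimensional subspace, then $\A z$ is not dense for any vector $z$.
\end{enumerate}
In particular, $T$ does not satisfy Criterion $M_0$.
\end{theorem}

We take $T=R\oplus B_w$. The operator $R$ has returns $c_k^{-1}R^{n_k}$ whose scalars cannot be reduced by more than a constant factor. The weighted shift $B_w$ has a profile for which these returns have bounded cost, and it has no essentially smaller profile. Proposition~\ref{P:second} then applies, while Condition (R) fails.

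\subsection{The first summand}
Let $c_k=2^{-3^k}$ for $k\ge0$, so that $c_{k+1}=c_k^3$.

\begin{prop}\label{P:R}
There are integers $N_k\ge20N_{k-1}$, with $N_0=1$, an invertible operator $R$ on a separable Hilbert space $\HH$, and a non-zero $\varphi\in\HH^*$ such that, with $n_k=8N_k$:
\begin{enumerate}
\item[(a)] $R$ satisfies the Supercyclicity Criterion along $(c_k^{-1/2}R^{5N_k})$;
\item[(b)] $c_k^{-1}R^{n_k}\to I$ pointwise on a dense set;
\item[(c)] $R$ is a compact perturbation of a unitary operator, and $\log\|R^n\|=o(|n|)$ as $n\to\pm\infty$;
\item[(d)] $\|\varphi\circ R^n\|\le3$ for all $n\ge0$, and $\|\varphi\circ R^{n_k}\|\le7c_k$ for all $k\ge1$.
\end{enumerate}
\end{prop}

As in the constructions of De la Rosa and Read \cite{DR} and of Bayart and Matheron \cite{BM07}, we obtain $R$ from a shift by a triangular change of basis.

\begin{proof}
\emph{Step 1: the space.} Let $\PP=\C[t,t^{-1}]$. For a Laurent polynomial or a formal series $g$, let $|g|_1$ be the sum of the moduli of its coefficients. Put
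\[
Q_0=1,\qquad Q_k=\prod_{l=1}^k(1-c_lt^{-n_l})\quad(1\le k\le\infty).
\]
For $i\le k$, we regard $Q_i/Q_k$ as a power series in $t^{-1}$. Its coefficients are non-negative, $|Q_i/Q_k|_1\le2$, and $|Q_k|_1\le2$. We choose $N_k\ge20N_{k-1}$ recursively, so large that
\begin{equation}\label{E:tail}
\text{the coefficients of $t^{-j}$, $j\ge N_k$, in $1/Q_{k-1}$ have sum at most $c_k^3$.}
\end{equation}
As polynomials in $t^{-1}$, $Q_{k-1}$ has degree less than $N_k$, and $Q_k$ has degree less than $9N_k$.

Split $\Z$ into the intervals $I_0=(-\infty,3N_1]$ and $I_k=(3N_k,3N_{k+1}]$, $k\ge1$, and let
\[
f_m=t^mQ_k\qquad(m\in I_k).
\]
Since $f_m=t^m$ on $I_0$ and $f_m$ always has leading term $t^m$, the $f_m$ form an algebraic basis of $\PP$. Define weights $v_m>0$ as follows. For $k\ge1$,
\[
v_m=c_k^2\ \text{ on }[4N_k,8N_k],\qquad v_m=1/c_k\ \text{ on }[-8N_k,-7N_k].
\]
Outside the intervals $(3N_k,9N_k)$ and $(-9N_k,-6N_k)$, $k\ge1$, let $v_m=1$. On the four remaining intervals of length $N_k$, interpolate $\log v_m$ linearly. As $3^k/N_k\to0$, we have $v_{m+1}/v_m\to1$ when $|m|\to\infty$. Let $\HH$ be the completion of $\PP$ for the inner product that makes the $f_m$ orthogonal with $\|f_m\|=v_m$.

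\emph{Step 2: the operator.} We have $tf_m=f_{m+1}$ unless $m=3N_k$ with $k\ge1$, in which case
\[
tf_m=f_{m+1}+c_kt^{1-5N_k}Q_{k-1},\qquad t^{-1}f_{m+1}=f_m-c_kt^{-5N_k}Q_{k-1}.
\]
The two correction terms involve only negative exponents at which $v=1$, so their norms are at most $2c_k$. Since $\sum c_k<\infty$, multiplication by $t$ extends to an invertible operator $R$ on $\HH$. It is a compact perturbation of the bilateral shift of the orthonormal basis $(f_m/v_m)$.

For $m\in I_i$, the series $f_m/Q_\infty$ equals $t^m$ plus terms of exponent at most $m-n_{i+1}<0$. By linearity, for $g\in\PP$ and $m\ge0$,
\begin{equation}\label{E:coef}
\text{the coefficient of $f_m$ in $g$ equals the coefficient of $t^m$ in $g/Q_\infty$.}
\end{equation}
Write $Q_i/Q_\infty=\sum_ju^{(i)}_jt^{-j}$, with $u^{(i)}_j=0$ for $j<0$. For $0\le n\le3N_{k+1}$, \eqref{E:coef} gives
\[
t^n=\sum_{m=0}^nu^{(0)}_{n-m}f_m+g,
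\]
where $-g$ is the part of the sum with negative exponents. The sum has norm at most $2$. Moreover $|g|_1\le4$, and the exponents of $g$ lie in $(-6N_k,0)$, where $v\le1/c_{k-1}$. Hence
\begin{equation}\label{E:crude}
\|t^n\|\le6/c_{k-1}\qquad(0\le n\le3N_{k+1},\ k\ge1).
\end{equation}

\emph{Step 3: proof of {\rm(a)}, {\rm(b)} and {\rm(c)}.} Fix $k\ge1$ and write $N=N_k$. Let $P$ be the part of $1/Q_{k-1}$ with exponents in $(-N,0]$, and let $E=1-PQ_{k-1}$. The exponents of $E$ lie in $(-2N,-N]$, and $|E|_1\le2c_k^3$ by \eqref{E:tail}. For $a\in\{5N,8N\}$ we have
\[
t^a-c_kt^{a-8N}=t^aPQ_k+t^aE-c_kt^{a-8N}E.
\]
The first term on the right is a combination of the $f_m$ with $4N<m\le8N$, and has norm at most $2c_k^2$. The second has norm at most $12c_k^3/c_{k-1}$ by \eqref{E:crude}. The third has exponents in $(-5N,-N]$, where $v=1$, so its norm is at most $2c_k^4$. The total is at most $16c_k^2$. Since $v_{-3N}=v_{-5N}=1$, we obtain
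\[
\|c_k^{-1}t^{n_k}-1\|\le16c_k,\qquad\|t^{5N_k}\|\le3c_k,\qquad\|t^{-5N_k}\|=1.
\]
Now $R^ng=g(R)t^n$ for all $g\in\PP$ and $n\in\Z$. So (b) holds on $\PP$, and (a) holds with $X_0=Y_0=\PP$ and $S_k=c_k^{1/2}R^{-5N_k}$.

For $|\alpha|\ne1$, the operator $R-\alpha$ is Fredholm of index $0$. It has dense range by (a) and (F1), so it is invertible. Thus $\sigma(R)$ lies in the unit circle, which gives (c).

\emph{Step 4: proof of {\rm(d)}.} Let $\varphi$ be the coefficient functional of $f_0$. By \eqref{E:coef}, $\varphi(R^nf_m)=u^{(i)}_{n+m}$ for $m\in I_i$, so
\[
\|\varphi\circ R^n\|\le\sum_{i\ge0}\Sigma_i(n),\quad\text{where}\quad\Sigma_i(n)=\sum_{m\in I_i}\frac{u^{(i)}_{n+m}}{v_m}.
\]
Let $n\ge0$. On $I_0$ we have $v_m\ge1$, so $\Sigma_0(n)\le2$. On $I_i$ with $i\ge1$ we have $n+m>0$ and $v_m\ge c_i^2$, so
\[
\Sigma_i(n)\le c_i^{-2}\Big(\prod_{l>i}(1-c_l)^{-1}-1\Big)\le2c_{i+1}/c_i^2=2c_i.
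\]
Hence $\sum_{i\ge k}\Sigma_i(n)\le3c_k$ for each $k\ge1$, and $\|\varphi\circ R^n\|\le3$.

It remains to show that $\sum_{i<k}\Sigma_i(n_k)\le4c_k$. Write $Q_i/Q_{k-1}=\sum_j\tilde u^{(i)}_jt^{-j}$ for $i<k$. If $m\in I_i$, then $n_k+m<2n_k<n_{k+1}$, and therefore
\[
u^{(i)}_{n_k+m}=\tilde u^{(i)}_{n_k+m}+c_k\tilde u^{(i)}_m\le\tilde u^{(0)}_{n_k+m}+c_k\tilde u^{(i)}_m.
\]
As $m<n_{i+1}$, the last term vanishes unless $m=0$, so it contributes $c_k$ in total. For the term $\tilde u^{(0)}_{n_k+m}$, the indices with $0\le n_k+m<N_k$ have $v_m=1/c_k$ and contribute at most $2c_k$. Those with $n_k+m\ge N_k$ and $m\le3N_k$ have $v_m\ge c_{k-1}^2\ge c_k$, and contribute at most $c_k^2$ by \eqref{E:tail}. This proves (d).
\end{proof}

\subsection{The second summand}
Let $(e_j)_{j\ge0}$ be the unit vector basis of $\ell^2$. Let $w=(w_j)_{j\ge1}$ be positive weights, bounded and bounded away from $0$, and let $B_we_j=w_je_{j-1}$, $B_we_0=0$. Put $W^{(j)}=(\|B_w^ne_j\|)_{n\ge0}$. We denote by $\Omega(w)$ the set of cluster points of $W^{(j)}$, as $j\to\infty$, in the compact metrizable space $\prod_n[0,\|B_w\|^n]$.

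\begin{lemma}\label{L:measure}
Let $(z_i)$ be weakly null in $\ell^2$, with $\|z_i\|\to a$. There is a positive measure $\mu$ of mass $a^2$ on $\Omega(w)$ such that, along a subsequence,
\[
\|B_w^nz_i\|^2\to\int W_n^2\,d\mu(W)\qquad\text{for all }n\ge0.
\]
\end{lemma}
\begin{proof}
The measures $\mu_i=\sum_j|\langle z_i,e_j\rangle|^2\delta_{W^{(j)}}$ satisfy $\|B_w^nz_i\|^2=\int W_n^2\,d\mu_i$. Let $\mu$ be a weak$^*$ limit of a subsequence. A closed neighbourhood of $\Omega(w)$ contains $W^{(j)}$ for all but finitely many $j$. As $(z_i)$ is weakly null, each such neighbourhood carries all the mass of $\mu$.
\end{proof}

We now fit $w$ to $R$. Let $\psi$ be the least concave majorant on $[0,\infty)$ of the sequence
\[
\sqrt m+\max\{\log\|R^m\|,\log\|R^{-m}\|\},\qquad m=0,1,2,\dots
\]
By Proposition~\ref{P:R}(c), $\psi(0)=0$ and $\psi(m)=o(m)$, so the increments $\psi(m+1)-\psi(m)$ decrease to $0$. For $n\in\Z$ let
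\[
\gamma_n=\min\Big\{1,\ \inf_{k\ge1}c_ke^{\psi(|n-n_k|)}\Big\}.
\]
The $k$-th term can be less than $1$ only if $|n-n_k|<9^k\le N_k/2$. So $\gamma$ equals $1$ except on disjoint dips centred at the $n_k$, and $\gamma_{n_k}=c_k$. Moreover $|\log\gamma_{n+1}-\log\gamma_n|\le\psi(1)$. From Proposition~\ref{P:R}(d) and $\|\varphi\circ R^n\|\le\|\varphi\circ R^{n_k}\|\,\|R^{n-n_k}\|$ we get
\begin{equation}\label{E:gamma}
\|\varphi\circ R^n\|\le7\gamma_n\qquad(n\ge0).
\end{equation}

Let $q_i=10N_i$. On the disjoint intervals $[N_i,10N_i]$, $i\ge1$, define
\[
\beta_{q_i-n}=\gamma_n\qquad(0\le n\le9N_i),
\]
and let $\beta_j=1$ for all other $j\ge0$. For the rest of this section, $w_j=\beta_{j-1}/\beta_j$. Then $|\log w_j|\le\psi(1)$ and $\|B_w^ne_j\|=\beta_{j-n}/\beta_j$ for $n\le j$.

\begin{lemma}\label{L:Omega}
Each $W\in\Omega(w)$ satisfies $\inf_{n\ge0}W_n/\gamma_n>0$.
\end{lemma}
\begin{proof}
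Let $W=\lim_sW^{(j_s)}$ with $j_s\to\infty$. The dips of $\beta$ are centred at the points $q_i-n_k$, $1\le k\le i$. Since the increments of $\psi$ tend to $0$, we have $w_j\to1$ as the distance from $j$ to these centres tends to infinity. So if this distance is unbounded along $(j_s)$, then $W_n=1\ge\gamma_n$ for all $n$.

Otherwise we may assume that $j_s=q_{i_s}-n_{k_s}+d$, where $d$ is fixed, $i_s\to\infty$, and $k_s$ is either constant or tends to infinity. Then
\[
W_n=\lim_s\gamma_{n_{k_s}+n-d}/\gamma_{n_{k_s}-d}.
\]
If $k_s=k$ for all $s$, then $W_n\ge\gamma_{n_k+n-d}\ge e^{-|n_k-d|\psi(1)}\gamma_n$. If $k_s\to\infty$, then $W_n=e^{\psi(|n-d|)-\psi(|d|)}\ge e^{-\psi(|d|)}\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Let $T=R\oplus B_w$ on $\HH\oplus\ell^2$.

(1) The right inverse $Se_j=e_{j+1}/w_{j+1}$ of $B_w$ satisfies $\|S^ne_j\|=\beta_{j+n}/\beta_j\le1/\beta_j$. So $B_w$ satisfies the Supercyclicity Criterion, on the finitely supported vectors, along every scaled sequence whose scalars tend to infinity. By Proposition~\ref{P:R}(a), $T$ satisfies it along $(c_k^{-1/2}T^{5N_k})$.

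(2) Let $M_k=\overline{\spn}\{e_{q_i}:i\ge k\}$. For $i\ge k$ we have $\|B_w^{n_k}e_{q_i}\|=\gamma_{n_k}=c_k$, so $\|c_k^{-1}B_w^{n_k}|_{M_k}\|=1$. By Theorem~\ref{T:BM}, there are an infinite set $J\subset\N$ and an infinite-dimensional subspace $M_0\subset\ell^2$ such that $A_k=c_k^{-1}T^{n_k}$ tends pointwise to zero on $\{0\}\oplus M_0$ as $k\to\infty$ in $J$.

Let $U=U_1\times U_2$ be a non-empty open set. By Proposition~\ref{P:R}(b) on the first factor and (F1) on the second, $A_k(U)\cap U\ne\emptyset$ for all large $k$. Lemma~\ref{L:Baire}, with $\B_j=\{A_k:k\in J,\ k\ge j\}$, gives a supercyclic vector $x$ such that $A_kx\to x$ along a subsequence of $J$. By Proposition~\ref{P:second}, $T$ has a supercyclic subspace.

(3) Let $\A$ be pointwise bounded on an infinite-dimensional subspace $M$, so that $C=\sup_{A\in\A}\|A|_M\|<\infty$. Take an orthonormal sequence $(x_i,z_i)$ in $M$ such that $\|z_i\|$ has a limit $a$. Both components are weakly null, so $\|R^nx_i\|^2\to1-a^2$ for each $n$ by Proposition~\ref{P:R}(c). With $\mu$ as in Lemma~\ref{L:measure},
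\[
\|T^n|_M\|^2\ge1-a^2+\int W_n^2\,d\mu(W)\qquad(n\ge0).
\]
If $a=1$, then Lemma~\ref{L:Omega} shows that one of the closed sets $\{W:W_n\ge\gamma_n/l\text{ for all }n\}$, $l\ge1$, has positive measure. If $a<1$, we use that $\gamma_n\le1$. In both cases there is $\delta>0$ with $\|T^n|_M\|\ge\delta\gamma_n$ for all $n$.

Hence each $\lambda T^n\in\A$ satisfies $|\lambda|\gamma_n\le C/\delta$, and $\|\varphi\circ\lambda R^n\|\le7C/\delta$ by \eqref{E:gamma}. The non-zero functional $\varphi\oplus0$ is therefore bounded on every set $\A z$, so none of these sets is dense. The last assertion of the theorem follows from (F1).
\end{proof}

By (F1) and Lemma~\ref{L:Baire}, Criterion $M_0$ implies the assumptions of Proposition~\ref{P:second}. Our example shows that these assumptions are strictly weaker, which suggests the following.

\begin{problem}
Under the Supercyclicity Criterion, are the assumptions of Proposition~\ref{P:second} necessary for the existence of a supercyclic subspace?
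\end{problem}

\section{Non-existence of a Borel characterization}\label{S:Borel}

A shift $B_w$ on $\ell^2$ has a hypercyclic subspace if and only if $\sup_nw_1\cdots w_n=\infty$ and $\sup_n\inf_kw_{k+1}\cdots w_{k+n}\le1$ \cite{LeonMontes,Menet}. This is a Borel condition on $w$. The supercyclic case is different.

\begin{theorem}\label{T:Borel}
The set of $w\in[1/2,2]^{\N}$ for which $B_w$ has a supercyclic subspace is complete analytic. Consequently, the operators on $\ell^2$ with a supercyclic subspace do not form a Borel set for the strong operator topology, even within the class of operators satisfying the Supercyclicity Criterion.
\end{theorem}

The shifts with a supercyclic subspace were first characterized in \cite{MS}. We derive from Section~\ref{S:exist} the formulation that we need.

\begin{lemma}\label{L:shift}
Let $w\in[1/2,2]^\N$. Then $B_w$ has a supercyclic subspace if and only if
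\[
\liminf_{n\to\infty}\frac{W_n}{w_1\cdots w_n}=0\quad\text{for some }W\in\Omega(w).
\]
\end{lemma}
\begin{proof}
Write $\pi_n=w_1\cdots w_n$. Let $W=\lim_iW^{(j_i)}$ satisfy the condition. The closed span $M$ of the $e_{j_i}$ has profile $W$. Let $S$ be the right inverse of $B_w$ used above, and let $y$ be finitely supported, so that $\|S^ny\|\le C_y/\pi_n$ for some $C_y>0$. For $\lambda=2C_y/(\delta\pi_n)$ and large $n$, the operator $\lambda B_w^n$ maps $y+\lambda^{-1}S^ny\in B(y,\delta)$ to $y$. So (R) holds on $M$, and Theorem~\ref{T:R} applies.

Conversely, let $B_w$ have a supercyclic subspace. By Theorem~\ref{T:full}, it satisfies Criterion $M_0$ for some $(\lambda_kB_w^{n_k})$ and $M_0$. Since $|\langle B_w^nx,e_0\rangle|\le\pi_n\|x\|$, the Supercyclicity Criterion forces $|\lambda_k|\pi_{n_k}\to\infty$. Lemma~\ref{L:measure}, applied to an orthonormal sequence in $M_0$, gives a probability measure $\mu$ on $\Omega(w)$ with $\sup_k\int|\lambda_k|^2W_{n_k}^2\,d\mu<\infty$. By Fatou's lemma, $\liminf_k|\lambda_k|W_{n_k}<\infty$ for some $W\in\Omega(w)$, and this $W$ satisfies the condition.
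\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Borel}]
By Lemma~\ref{L:shift}, the set in question is the projection of a Borel set of pairs $(w,W)$, so it is analytic. The pruned trees on $\{0,1\}$ that have a branch with infinitely many $1$'s form a complete analytic set \cite[Section 27.A]{Kechris}. We reduce this set continuously to ours.

For $l\ge1$, let $g_l(n)=\max\{0,\,2^l-2^{-l}|n-2\cdot4^l|\}$, $n\in\Z$. These functions are supported in the disjoint intervals $[4^l,3\cdot4^l]$. For a finite or infinite binary word $a=(a_1,a_2,\dots)$, put $G_a=\sum_la_lg_l$. List the non-empty finite words as $a^1,a^2,\dots$ by increasing length, and let $q_i=2^{4^{i+1}}$. Given a tree $\tau$, define $w_j=\beta_{j-1}/\beta_j$, where
\[
\log_2\beta_j=\tfrac12\log_2(j+1)-\sum_{i:\,a^i\in\tau}G_{a^i}(q_i-j)\qquad(j\ge0).
\]
The $i$-th summand is at most $2^i$ and vanishes outside $[q_i-4^{i+1},q_i]$. It follows that $w\in[1/2,2]^\N$ depends continuously on $\tau$, that $w_1\cdots w_n=1/\beta_n$, and that
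\[
\beta_n\to\infty,\qquad\beta_n\le\sqrt{n+1}.
\]

We have $w_j\to1$ as the distance from $j$ to $\{q_i:i\ge1\}$ tends to infinity. The infinite words that are limits of words in $\tau$ are exactly the branches of $\tau$. So $\Omega(w)$ consists of the constant sequence $1$ and the sequences
\[
W_n=2^{G_a(d)-G_a(n+d)},\qquad a\text{ a branch of }\tau,\ d\in\Z.
\]
If every branch has finitely many $1$'s, then each $W\in\Omega(w)$ is bounded away from $0$, and $W_n\beta_n\to\infty$. If a branch $a$ has infinitely many $1$'s, take $d=0$ and $n=2\cdot4^l$ with $a_l=1$. Then
\[
W_n\beta_n\le2^{-2^l}\sqrt{2\cdot4^l+1}\longrightarrow0.
\]
By Lemma~\ref{L:shift}, $\tau\mapsto w$ is the required reduction. The last assertion follows because $w\mapsto B_w$ is strongly continuous and each $B_w$ satisfies the Supercyclicity Criterion.
\end{proof}

\end{document}
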